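# On the Algebra of the $q$-Commutation Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations $a_ib_j-qb_ja_i=\delta_{ij}$, with no relations among the $a_i$ or among the $b_j$, define the algebra of $n$ quon oscillators. Let $n\ge2$ and $q\ne0$. We show that this algebra is simple if and only if $q$ is not a root of unity. In that case every endomorphism is a linear automorphism, so the analogue of Dixmier's problem has a positive answer. At every root of unity the answer is negative. For $q\ne1$ the algebra determines $n$ and the set $\{q,q^{-1}\}$. In characteristic zero we also decide when the relations can be satisfied by matrices.

## 1. Introduction

The relations
$$a_ib_j-q\,b_ja_i=\delta_{ij},\qquad 1\le i,j\le n,$$
interpolate between Bose and Fermi statistics. They go back to Frisch and Bourret [FB] and became widely known through Greenberg [G], Bożejko and Speicher [BS], and Zagier [Z]. No relation is imposed among the $a_i$ or among the $b_j$. So for $n\geq2$ the algebra $Q_n(q)$ which they define has exponential growth and is far from the noetherian algebras usually studied as quantum Weyl algebras.

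Most of what is known about $Q_n(q)$ concerns real $q$ and Hilbert space representations. For $-1<q<1$ the Fock representation is faithful [JPS], but the operator algebra that it generates does not remember $q$. It is the Cuntz–Toeplitz algebra, as was shown by Jørgensen, Schmitt and Werner [JSW] for small $|q|$ and by Kuzmin [Ku] in general. On the algebraic side, Zagier's determinant shows that the Fock form is nondegenerate when $q$ is not a root of unity. Bazlov and Berenstein [BB] studied the triangular ideals of such algebras, that is, the ideals coming from the two halves. These results do not describe arbitrary ideals. For instance, if $n=1$ and $q$ is not a root of unity, the Fock form is nondegenerate and yet the algebra has one-dimensional representations.

For the Weyl algebra in characteristic zero, simplicity is classical, and Dixmier [D] asked whether every endomorphism is an automorphism. Quantum analogues of his question have been answered for simple quantum tori by Richard [R] and for simple quantum generalized Weyl algebras by Kitchin and Launois [KL]. Their arguments use the nonscalar units of those algebras, and $Q_n(q)$ has none. To our knowledge, the simplicity, endomorphism and isomorphism questions for $Q_n(q)$ have not been answered before.

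Let $n\ge2$ and $q\ne0$. We prove the following, the first three statements over any field.

- $Q_n(q)$ is simple if and only if $q$ is not a root of unity.
- Every endomorphism of $Q_n(q)$ is an automorphism if and only if $q$ is not a root of unity. In that case the automorphism group is $GL_n(k)$.
- If $q\ne1$, then $Q_n(q)\cong Q_m(q')$ if and only if $m=n$ and $q'=q^{\pm1}$.
- In characteristic zero, $Q_n(q)$ has a nonzero finite-dimensional module only if $q=-1$, or if $n=2$ and $q$ has order $3$. In these cases it has one.

Thus the polynomial algebra behaves quite differently from its norm closure, which has a proper ideal and does not depend on $q$.

Both dichotomies are caused by the *constants*, the polynomials in the $a_i$ that commute with all the $b_j$ up to a power of $q$. Constants of positive degree exist precisely at roots of unity. There they generate proper ideals, and they can be added to the generators. The other ingredient is exponential growth: the image of a generator under an embedding commutes, up to scalars, with so many elements that it must lie in one of the two halves.

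Our results concern $Q_n(q)$ only and have no bearing on Dixmier's problem for the Weyl algebra. We do not determine the automorphism group at roots of unity, and we do not compare $Q_n(1)$ with $Q_m(1)$.

## 2. Normal Forms and Skew Derivations

Throughout, $k$ is a field, $q\in k^*$ and $n\ge2$. Homomorphisms are $k$-linear and preserve $1$.

**Definition 2.1.** Let $Q=Q_n(q)$ be the algebra with generators $a_1,\dots,a_n,b_1,\dots,b_n$ and relations $a_ib_j-qb_ja_i=\delta_{ij}$. Let $A$ and $B$ be the subalgebras generated by the $a_i$ and by the $b_j$, respectively.

The rules $a_ib_j\to qb_ja_i+\delta_{ij}$ have no overlaps. By the diamond lemma [Be], the products $uv$, where $u$ is a word in the $b_j$ and $v$ is a word in the $a_i$, form a basis of $Q$. So $A$ and $B$ are free algebras, and multiplication $B\otimes A\to Q$ is bijective. We call the lengths $|u|$ and $|v|$ the $b$-degree and the $a$-degree of $uv$. We write $A_d$ and $B_d$ for the spans of the words of length $d$.

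The algebra $Q$ is $\mathbb Z$-graded by $\deg a_i=1$, $\deg b_i=-1$. Let $\sigma$ be the automorphism that multiplies the component of degree $d$ by $q^d$.

There are two further symmetries. The assignment $a_i\leftrightarrow b_i$ extends to an anti-automorphism of $Q$. The assignment $a_i\mapsto b_i$, $b_i\mapsto-q^{-1}a_i$ extends to an isomorphism $Q_n(q)\to Q_n(q^{-1})$, which we call the *flip*.

For $r\in A$ and $s\in B$ the relations give
$$rb_i=b_i\,\sigma(r)+\partial_i(r),\qquad a_is=\sigma^{-1}(s)\,a_i+\partial_i^*(s),\tag{1}$$
where
$$\partial_i(a_{i_1}\cdots a_{i_d})=\sum_{t:\,i_t=i}q^{d-t}\,a_{i_1}\cdots\widehat{a_{i_t}}\cdots a_{i_d},$$
$$\partial_i^*(b_{i_1}\cdots b_{i_d})=\sum_{t:\,i_t=i}q^{t-1}\,b_{i_1}\cdots\widehat{b_{i_t}}\cdots b_{i_d}.$$
The anti-automorphism exchanges $\partial_i$ and $\partial_i^*$. On $A$ we have
$$\partial_i(rr')=r\,\partial_i(r')+\partial_i(r)\,\sigma(r'),\qquad \partial_i\sigma=q\,\sigma\partial_i.\tag{2}$$

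Move $r\in A$ through a word $b_{i_1}\cdots b_{i_p}$ by means of (1). The term in which only the $t$-th letter disappears has the right-hand factor
$$\sigma^{p-t}\partial_{i_t}\sigma^{t-1}(r)=q^{t-1}\sigma^{p-1}\partial_{i_t}(r).$$
Hence, for $s\in B_p$ with $p\geq 1$,
$$rs=s\,\sigma^p(r)+\sum_i\partial_i^*(s)\,\sigma^{p-1}\partial_i(r)+(\text{terms of $b$-degree}\le p-2).\tag{3}$$

We identify the monomial $uv$ with the pair $(u,v)$ and use two orders on these pairs. The *$b$-order* compares first $|u|$, then $|v|$, then $u$ lexicographically, then $v$ lexicographically. The *$a$-order* is obtained by interchanging the first two comparisons. We take $a_1>a_2>\cdots>a_n$, and likewise for the $b_j$.

For either order, $\operatorname{lm}(x)$ denotes the leading monomial of $x\ne0$. We have
$$(uv)(u'v')=q^{|v||u'|}(uu')(vv')+(\text{terms of smaller $a$-degree and smaller $b$-degree}).$$
So leading monomials multiply componentwise. In particular $Q$ is a domain whose units are the nonzero scalars.

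**Lemma 2.2.** *Let $x\in Q\setminus k$, $0\ne y\in Q$ and $\lambda\in k^*$, and suppose that $yx-\lambda xy\in k$. In either order, write $\operatorname{lm}(x)=(u,v)$ and $\operatorname{lm}(y)=(u',v')$. Then*
$$uu'=u'u,\qquad vv'=v'v,\qquad \lambda=q^{|v'||u|-|v||u'|}.$$

*Proof.* The leading terms of $yx$ and $\lambda xy$ are not scalars, so they are equal. ∎

If a word $u'$ commutes with a nonempty word $u$, then $u'u^t=u^tu'$ for all $t$. So $u'$ is an initial segment of $uuu\cdots$, and it is determined by $u$ and its own length.

**Corollary 2.3.** *The center of $Q$ is $k$.*

*Proof.* Let $(u',v')$ be the leading monomial of a nonzero central element. Then $u'$ commutes with $b_1$ and with $b_2$, so it is empty. The same holds for $v'$. ∎

## 3. Constants

**Definition 3.1.** An element $r\in A_d$ is a *constant* if $\partial_i(r)=0$ for all $i$. Constants in $B_d$ are defined in the same way with the $\partial_i^*$.

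The next statement is a consequence of Zagier's determinant formula [Z]. We include the short proof, whose factorization is of the kind used in [Z] and [DKKT].

**Theorem 3.2.** *If $q$ is not a root of unity, then $A$ and $B$ contain no nonzero constants of positive degree.*

*Proof.* By symmetry it suffices to treat $A$. On $A_d$ let $t_i$ be $q$ times the transposition of the letters in positions $i$ and $i+1$. Put $\tau_l=t_{d-1}\cdots t_l$ for $1\le l<d$, and $\tau_d=1$. Then
$$\sum_i\partial_i(r)\,a_i=T_d(r),\qquad T_d:=\tau_1+\dots+\tau_d.$$
We show by induction that $T_d$ is invertible, starting from $T_1=1$.

Let $d\geq 2$ and $\gamma=\tau_1$. The operator $T'=\tau_2+\dots+\tau_d$ is $T_{d-1}$ acting on the last $d-1$ letters, so it is invertible. Since $\gamma t_i=t_{i-1}\gamma$ for $2\le i\le d-1$, we have $t_{d-1}\gamma\tau_l=\tau_{l-1}\gamma$ for $2\le l\le d$. Summing over $l$ gives $t_{d-1}\gamma T'=(T_d-1)\gamma$. Together with $T_d=T'+\gamma$, this gives
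$$T_d(1-\gamma)=(1-t_{d-1}\gamma)\,T'.$$

Now $t_{d-1}\gamma$ is $q^d$ times a cyclic permutation of the first $d-1$ letters. Its $(d-1)$-st power is the scalar $q^{d(d-1)}\ne1$. So the right-hand side is invertible, and hence so is $T_d$. ∎

At roots of unity there are always constants.

**Lemma 3.3.** *Let $q$ have finite multiplicative order $N$. Put $c=a_2^N$ if $N\ge2$, and $c=a_1a_2-a_2a_1$ if $N=1$. Put $e=a_1c-ca_1$. Then $c$ and $e$ are nonzero constants, $\sigma(c)=c$ and $\sigma(e)=qe$. The leading word of $e$ is $a_1a_2^N$ if $N\ge2$, and $a_1^2a_2$ if $N=1$.*

*Proof.* For $N\geq2$ we have
$$\partial_i(a_2^N)=\delta_{i2}(1+q+\dots+q^{N-1})a_2^{N-1}=0.$$
For $N=1$ the $\partial_i$ are ordinary derivations with scalar values on the generators, so they annihilate $a_1a_2-a_2a_1$. In both cases $\sigma(c)=c$. By (2),
$$\partial_i(e)=\delta_{i1}\sigma(c)-\delta_{i1}c=0.$$
The remaining assertions are clear. ∎

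For $N\ge2$ the same computation shows that $x^N$ is a constant for every $x\in A_1$. The polarizations $\sum_{\pi\in S_N}x_{\pi(1)}\cdots x_{\pi(N)}$ are the $N$-ary brackets which Pareigis [P] showed to be primitive in a braided Hopf algebra.

## 4. Ideals

We first show that every nonzero ideal meets $A$ when there are no constants. The method is that of Martindale [M] and Kharchenko [Kh] for identities with automorphisms and derivations. For a free algebra it can be carried out directly.

**Lemma 4.1.** *Let $W$ be a finite-dimensional vector space, and let $A$ act from both sides on the second factor of $W\otimes A$. Every nonzero subbimodule contains an element $s\otimes c\ne0$.*

*Proof.* Fix a basis of $W$. Choose a nonzero element $x=(c_1,\dots,c_t)$ of the subbimodule with as few nonzero coordinates as possible, and assume that $c_1\ne0$. For $r\in A$, the element $c_1r\,x-x\,rc_1$ has fewer nonzero coordinates, so it vanishes. Hence all the $c_i$ lie in the vector space
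$$C=\{c'\in A: c_1rc'=c'rc_1\text{ for all }r\in A\}.$$

Let $v$ be the leading word of $c_1$, and let $v'$ be the leading word of a nonzero $c'\in C$. Then $va_lv'=v'a_lv$ for $l=1,2$. If $|v|<|v'|$, the letter of $v'$ in position $|v|+1$ would be both $a_1$ and $a_2$. The case $|v'|<|v|$ is symmetric. So $|v|=|v'|$, and then $v=v'$.

All nonzero elements of $C$ therefore have the same leading word. Hence $C=kc_1$. ∎

**Proposition 4.2.** *If $q$ is not a root of unity, then every nonzero ideal $I$ of $Q$ satisfies $I\cap A\ne0$.*

*Proof.* Let $p$ be the least $b$-degree of a nonzero element of $I$, and suppose that $p\ge1$. Take the components of $b$-degree $p$ of the elements of $I$ that have $b$-degree at most $p$. By (3), and since $\sigma$ is bijective, they form a nonzero subbimodule of $B_p\otimes A$. Lemma 4.1 gives an element
$$x=sc+\sum_{|u|=p-1}u\,x_u+(\text{terms of $b$-degree}\le p-2)\in I$$
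with $0\ne s\in B_p$, $0\ne c\in A$ and $x_u\in A$.

By Theorem 3.2, $s$ is not a constant. So there is a word $u$ of length $p-1$ such that the coefficients $\lambda_i$ of $u$ in the elements $\partial_i^*(s)$ are not all zero. Put $D=\sum_i\lambda_i\partial_i$. Choose a basis $z_1,\dots,z_n$ of $A_1$ with $D(z_1)=1$ and $D(z_i)=0$ for $i>1$. Then $A$ is freely generated by the $z_i$.

Let $L$ be larger than the $a$-degree of $c$, and put
$$w=z_2^Lz_1z_2^L,\qquad l=2L+1,\qquad \tilde c=\sigma^{-p}(c).$$
By (2) we have $D(w)=q^Lz_2^{2L}$. Consider
$$y=\tilde c\,w\,x-q^{pl}\,x\,w\,c\in I.$$
By (3), its component of $b$-degree $p$ is $q^{pl}s\,(cwc-cwc)=0$. The minimality of $p$ gives $y=0$.

Using (3) again, the coefficient of $u$ in $y$ is
$$\sigma^{p-1}\bigl(D(\tilde cw)\bigr)\,c+\sigma^{p-1}(\tilde cw)\,x_u-q^{pl}x_u\,w\,c=0.$$
Here $D(\tilde cw)=q^L\tilde c\,z_2^{2L}+q^lD(\tilde c)\,w$. Every term except the one containing $\tilde c\,z_2^{2L}$ lies in $AwA$. Therefore
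$$0\ne\sigma^{-1}(c)\,z_2^{2L}\,c\in AwA.$$

Every word in the $z_i$ that occurs in this element has the form $f\,z_2^{2L}g$ with $|f|,|g|<L$. Any letter $z_1$ in such a word has fewer than $L$ letters on one of its two sides. So the word does not contain $w$ as a factor. But $AwA$ is spanned by words that do contain $w$. This contradiction shows that $p=0$. ∎

The passage from graded ideals to all ideals in the next proof is a standard argument for graded rings; see Jespers [J].

**Theorem 4.3.** *The algebra $Q_n(q)$ is simple if and only if $q$ is not a root of unity.*

*Proof.* Suppose that $q$ is not a root of unity.

Let first $I$ be a nonzero graded ideal. By Proposition 4.2, $I\cap A$ is a nonzero graded ideal of $A$. By (1) it is stable under all the $\partial_i$. A nonzero homogeneous element of least degree in $I\cap A$ is therefore a constant. By Theorem 3.2 it is a scalar, so $I=Q$.

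Now let $I$ be any nonzero ideal, and write $Q=\bigoplus_dQ_d$ for the grading. Let $t\ge0$ be least such that some nonzero element of $I$ lies in a sum $Q_{d-t}\oplus\dots\oplus Q_d$. For each $d$ let $I'_d$ consist of the components of degree $d$ of the elements of $I\cap(Q_{d-t}\oplus\dots\oplus Q_d)$. Then $\bigoplus_dI'_d$ is a nonzero graded ideal, so it contains $1$. Hence $I$ contains an element
$$z=1+z_{-1}+\dots+z_{-t},\qquad z_{-i}\in Q_{-i}.$$
For homogeneous $h$, the commutator $hz-zh\in I$ is supported in at most $t$ consecutive degrees. By the minimality of $t$ it vanishes. So $z$ is central, and Corollary 2.3 gives $z=1$.

Conversely, let $q$ be a root of unity, and let $c$ be the constant of Lemma 3.3. The ideal $J=AcA$ of $A$ is graded, and by (2) it is stable under all the $\partial_i$. By (1), the span $BJ$ is an ideal of $Q$. It contains $c$ and does not contain $1$. ∎

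**Corollary 4.4.** *If $q$ is not a root of unity, every nonzero representation of $Q_n(q)$ is faithful. In particular, let $k=\mathbb C$, $-1<q<1$ and $q\neq0$. Then no nonzero element of $Q_n(q)$ acts as a compact operator on the Fock space of* [BS].

*Proof.* The first assertion is immediate. For the second, the generators act by bounded operators on an infinite-dimensional Hilbert space. So the elements that act compactly form an ideal which does not contain $1$. ∎

## 5. Endomorphisms and Isomorphisms

In this section $Q'=Q_m(q')$ is a second algebra of our type, with $m\ge2$ and $q'\in k^*$. Its generators, subalgebras and operators are marked by a prime. The following proposition is the basis for both theorems of this section.

**Proposition 5.1.** *Let $q'\ne1$, and let $\varphi:Q'\to Q$ be an injective homomorphism. Then either $\varphi(A')\subseteq A$ and $\varphi(B')\subseteq B$, or $\varphi(A')\subseteq B$ and $\varphi(B')\subseteq A$.*

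*Proof.* Fix one of the two orders, and let $x=\varphi(b'_j)$. Since $\varphi$ is injective, $x$ is not a scalar. We claim that exactly one of the two words in $\operatorname{lm}(x)=(u,v)$ is empty.

Let $Z_d$ be the kernel of $\partial'_j:A'_d\to A'_{d-1}$. It has dimension at least $m^d-m^{d-1}$. By (1),
$$z\,x=q'^{\,d}\,x\,z\qquad\text{for all }z\in\varphi(Z_d).$$
Let $C$ bound the $a$-degrees and the $b$-degrees of the images of the generators of $Q'$. The elements of $\varphi(Z_d)$ then have both degrees at most $Cd$.

The nonzero elements of $\varphi(Z_d)$ have exactly $\dim Z_d$ different leading monomials $(u',v')$. By Lemma 2.2, $u'$ commutes with $u$ and $v'$ commutes with $v$. If $u$ and $v$ were both nonempty, then $(u',v')$ would be determined by the two lengths $|u'|$ and $|v'|$. This would give
$$m^d-m^{d-1}\le(Cd+1)^2\qquad\text{for all }d,$$
which is false. The claim follows. The same claim holds for $y=\varphi(a'_i)$, by the same argument with the kernel of $\partial_i'^{\,*}$ on $B'_d$.

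Now $yx-q'xy\in k$. If $\operatorname{lm}(x)$ and $\operatorname{lm}(y)$ both lay in $A$, or both in $B$, Lemma 2.2 would give $q'=1$. So in each of the two orders, one of these monomials lies in $A$ and the other in $B$.

An element whose leading monomial for the $b$-order lies in $A$ has $b$-degree zero, so it lies in $A$ itself. Hence one of $x,y$ lies in $A$. The $a$-order shows in the same way that one of $x,y$ lies in $B$. Since $A\cap B=k$, one of them lies in $A$ and the other in $B$. This holds for every pair $(i,j)$, which proves the proposition. ∎

The group $GL_n(k)$ acts faithfully on $Q$ by the automorphisms
$$a_i\mapsto\sum_lg_{il}a_l,\qquad b_j\mapsto\sum_lh_{jl}b_l,\qquad gh^{T}=1.$$
We call them *linear*.

**Theorem 5.2.**

1. *If $q$ is not a root of unity, then every endomorphism of $Q_n(q)$ is a linear automorphism.*
2. *If $q$ is a root of unity, then $Q_n(q)$ has an injective endomorphism that is not surjective.*

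*Proof.* (1) Let $\varphi$ be an endomorphism. It is injective by Theorem 4.3, so Proposition 5.1 applies. Put $y=\varphi(a_i)$ and $x=\varphi(b_j)$. Let $\alpha,\beta\ge1$ be the lengths of their leading words.

If $y\in B$ and $x\in A$, Lemma 2.2 gives $q=q^{-\alpha\beta}$, which is impossible. So $y\in A$ and $x\in B$, and the lemma gives $q=q^{\alpha\beta}$. Hence $\alpha=\beta=1$.

Write $y=y_0+y_1$ and $x=x_0+x_1$, with scalars $x_0,y_0$, with $0\ne y_1\in A_1$ and with $0\ne x_1\in B_1$. Then
$$yx-qxy\equiv(1-q)(y_0x_1+x_0y_1)\pmod k,$$
so $x_0=y_0=0$. Thus $\varphi$ is given by two matrices $g$ and $h$ as above, and the defining relations say that $gh^T=1$.

(2) Let $e$ be the constant of Lemma 3.3. By (1) of Section 2 we have $eb_j=qb_je$ for all $j$. So there is an endomorphism $\varphi$ with
$$\varphi(a_1)=a_1+e$$
that fixes all the other generators. Under $Q\cong B\otimes A$ it is $\mathrm{id}_B\otimes\varphi|_A$.

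The leading words of $\varphi(a_1),\dots,\varphi(a_n)$ are $w,a_2,\dots,a_n$, where $w$ is $a_1a_2^N$ or $a_1^2a_2$. They begin with different letters, so different products of them are different words. Hence $\varphi|_A$ is injective, and the leading word of every nonzero element of $\varphi(A)$ is such a product. The word $a_1$ is not such a product. So $a_1$ is not in the image of $\varphi$. ∎

**Theorem 5.3.** *Let $m,n\ge2$ and $q,q'\in k^*$, with $q,q'$ not both equal to $1$. Then $Q_m(q')\cong Q_n(q)$ if and only if $m=n$ and $q'=q^{\pm1}$.*

*Proof.* The flip shows that the condition is sufficient.

For the converse we may assume that $q'\ne1$. Let $\varphi:Q'\to Q$ be an isomorphism. By Proposition 5.1, after composing with the flip if necessary, we may assume that $\varphi(A')\subseteq A$ and $\varphi(B')\subseteq B$. It then suffices to prove that $m=n$ and $q'=q$.

Since $\varphi(B')\otimes\varphi(A')=B\otimes A$, both inclusions are equalities. The linear parts of any set of generators of a free algebra span its component of degree one. This gives $m\ge n$, and by symmetry $m=n$. It also shows that some $s=\varphi(b'_j)$ has nonzero linear part. Write
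$$s=s_0+s_1+\dots+s_l,\qquad s_t\in B_t,\quad s_1\ne0,\quad s_l\ne0.$$

Let $\tau$ be the automorphism $\varphi\sigma'\varphi^{-1}$ of $A$. Applying $\varphi$ to the first formula of (1) in $Q'$, we obtain $rs-s\,\tau(r)\in A$ for all $r\in A$. Take $r=a_i$, and use the second formula of (1) in $Q$. Comparing the components of $b$-degree $t$, for $1\le t\le l$, gives
$$q^ts_t\,a_i+\partial_i^*(s_{t+1})=s_t\,\tau(a_i),\qquad s_{l+1}:=0.$$
The case $t=l$ gives $\tau(a_i)=q^la_i$. The terms of $a$-degree one in the case $t=1$ then give $q^l=q$. Hence $\tau=\sigma$ on $A$.

Finally, choose $i$ such that $r=\varphi(a'_i)$ has nonzero linear part. Then $\sigma(r)=\tau(r)=q'r$. Comparing linear parts gives $q=q'$. ∎

## 6. Matrix Representations and Examples

Let $\mathcal N_d\subseteq B_d$ be the common kernel of all products of $d$ of the operators $\partial_i^*$, with $\mathcal N_0=0$. The sum $\mathcal N=\bigoplus_d\mathcal N_d$ is an ideal of $B$, and it is stable under the $\partial_i^*$. The quotient $B/\mathcal N$ is the Nichols algebra of the braiding $b_i\otimes b_j\mapsto q\,b_j\otimes b_i$; see [AS]. It is a $Q$-module, on which $b_i$ acts by left multiplication and $a_i$ acts by $\partial_i^*$.

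**Proposition 6.1.** *Let $q$ be a root of unity. Then $Q$ has a nonzero finite-dimensional module if and only if $B/\mathcal N$ is finite-dimensional.*

*Proof.* The condition is sufficient because $B/\mathcal N$ is a nonzero $Q$-module.

Conversely, let $I_0$ be a proper ideal of finite codimension. Since $\sigma$ has finite order, $I=\bigcap_t\sigma^t(I_0)$ is a proper $\sigma$-stable ideal of finite codimension. By (1), $J=I\cap B$ is stable under all the $\partial_i^*$. It has finite codimension in $B$ and does not contain $1$.

Suppose that $\mathcal N_d\ne B_d$. Then there are $w_0\in B_d$ and indices $i_1,\dots,i_d$ such that the elements $w_t=\partial^*_{i_t}(w_{t-1})$ end with $w_d=1$. Suppose that
$$\sum_{t\ge t_0}\mu_tw_t\in J\qquad\text{with }\mu_{t_0}\ne0.$$
The operator $\partial^*_{i_d}\cdots\partial^*_{i_{t_0+1}}$ sends $w_{t_0}$ to $1$, and it annihilates the later $w_t$ because their degrees are too small. So $\mu_{t_0}\in J$, a contradiction.

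Thus $w_0,\dots,w_d$ are linearly independent modulo $J$, and $d<\dim B/J$. Hence $B/\mathcal N$ is nonzero in only finitely many degrees. ∎

We use the following theorem of Heckenberger [H]. In characteristic zero, consider a diagonal braiding $(q_{ij})$ whose diagonal entries are roots of unity different from $1$. Suppose that
$$q_{ij}q_{ji}=q_{ii}^{\,c_{ij}},\qquad -\operatorname{ord}(q_{ii})<c_{ij}\le0\qquad(i\neq j),$$
and put $c_{ii}=2$. Then its Nichols algebra is finite-dimensional if and only if $(c_{ij})$ is a Cartan matrix of finite type.

**Theorem 6.2.** *Let $k$ have characteristic zero. The algebra $Q_n(q)$ has a nonzero finite-dimensional module if and only if $q=-1$, or $n=2$ and $q$ has order $3$.*

*Proof.* If $q$ is not a root of unity, then $Q$ is simple and infinite-dimensional, so it has no such module. If $q=1$, the trace of $a_1b_1-b_1a_1=1$ excludes one.

Let $q$ have order $N\ge2$. Our braiding has $q_{ij}=q$ for all $i,j$, so $c_{ij}=2-N$ for $i\ne j$. This matrix is of finite type exactly when $N=2$, or when $N=3$ and $n=2$. Now apply Proposition 6.1. ∎

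The following examples illustrate the exceptional cases and the need for our hypotheses.

**Example 6.3.**

1. For $q=-1$ the module $B/\mathcal N$ is the exterior algebra, of dimension $2^n$. For $n=2$ and $q$ of order $3$, in characteristic zero, it is the Nichols algebra of type $A_2$, of dimension $27$.

2. The hypothesis $n\ge2$ is needed in Theorem 4.3. For $n=1$ and any $q\ne1$, the assignment $a_1\mapsto1$, $b_1\mapsto(1-q)^{-1}$ is a one-dimensional representation.

3. The hypothesis $q\ne0$ is needed as well. For $q=0$ the element $1-\sum_ib_ia_i$ acts on the Fock space as the projection onto the vacuum. It generates a proper ideal, in contrast with Corollary 4.4.

4. At roots of unity there can be nonlinear automorphisms. Let $n\ge3$, and let $q$ have order $N\ge2$. As in Lemma 3.3, $e'=a_2a_3^N-a_3^Na_2$ is a constant with $\sigma(e')=qe'$. The map $a_1\mapsto a_1+e'$, fixing all the other generators, is an automorphism with inverse $a_1\mapsto a_1-e'$.

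## References

[AS] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, in: New Directions in Hopf Algebras, MSRI Publ. 43 (2002), 1–68.

[BB] Y. Bazlov, A. Berenstein, *Braided doubles and rational Cherednik algebras*, Adv. Math. 220 (2009), 1466–1530.

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BS] M. Bożejko, R. Speicher, *An example of a generalized Brownian motion*, Comm. Math. Phys. 137 (1991), 519–531.

[D] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968), 209–242.

[DKKT] G. Duchamp, A. Klyachko, D. Krob, J.-Y. Thibon, *Noncommutative symmetric functions III: Deformations of Cauchy and convolution algebras*, Discrete Math. Theor. Comput. Sci. 1 (1997), 159–216.

[FB] U. Frisch, R. Bourret, *Parastochastics*, J. Math. Phys. 11 (1970), 364–390.

[G] O. W. Greenberg, *Particles with small violations of Fermi or Bose statistics*, Phys. Rev. D 43 (1991), 4111–4120.

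[H] I. Heckenberger, *The Weyl groupoid of a Nichols algebra of diagonal type*, Invent. Math. 164 (2006), 175–188.

[J] E. Jespers, *Simple graded rings*, Comm. Algebra 21 (1993), 2437–2444.

[JPS] P. E. T. Jørgensen, D. P. Proskurin, Yu. S. Samoĭlenko, *The kernel of Fock representations of Wick algebras with braided operator of coefficients*, Pacific J. Math. 198 (2001), 109–122.

[JSW] P. E. T. Jørgensen, L. M. Schmitt, R. F. Werner, *$q$-canonical commutation relations and stability of the Cuntz algebra*, Pacific J. Math. 165 (1994), 131–151.

[Kh] V. K. Kharchenko, *Automorphisms and Derivations of Associative Rings*, Kluwer, 1991.

[KL] A. P. Kitchin, S. Launois, *Endomorphisms of quantum generalized Weyl algebras*, Lett. Math. Phys. 104 (2014), 837–848.

[Ku] A. Kuzmin, *CCR and CAR algebras are connected via a path of Cuntz–Toeplitz algebras*, Comm. Math. Phys. 399 (2023), 1623–1645.

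[M] W. S. Martindale III, *Prime rings satisfying a generalized polynomial identity*, J. Algebra 12 (1969), 576–584.

[P] B. Pareigis, *On Lie algebras in braided categories*, Banach Center Publ. 40 (1997), 139–158.

[R] L. Richard, *Sur les endomorphismes des tores quantiques*, Comm. Algebra 30 (2002), 5283–5306.

[Z] D. Zagier, *Realizability of a model in infinite statistics*, Comm. Math. Phys. 147 (1992), 199–210.
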